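\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}

\title{Tall row-Latin arrays have many disjoint transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An array is \emph{row-Latin} if each of its rows consists of distinct symbols. A \emph{transversal} of an array with $n$ columns is a set of $n$ cells, no two of which share a row, a column or a symbol. Chappell conjectured in 1998 that every $m\times n$ row-Latin array with $m\ge 2n-1$ has $m-n+1$ disjoint transversals, a number that cannot be improved. We prove this for all $m\ge 12n^5$.

Chappell also conjectured that if $m\ge n^2$ then some $n$ rows of the array can be partitioned into transversals. We settle this second conjecture by showing that it is false for every $n\ge3$. However, every row-Latin array can be partitioned into transversals after at most $16n^3$ of its rows are deleted.
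\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns $m\times n$ arrays of symbols that have more rows than columns. An array is \emph{row-Latin} if no symbol is repeated within a row. Different rows may use different symbols, and the total number of symbols is unrestricted. A \emph{partial transversal} is a set of cells no two of which share a row, a column or a symbol. A \emph{transversal} is a partial transversal that meets all $n$ columns. Transversals are \emph{disjoint} if no cell lies in two of them. A set of rows is \emph{decomposable} if the cells in those rows can be partitioned into transversals.

Drisko~\cite{Dri} determined how many rows are needed to force one transversal.

\begin{theorem}\label{t:drisko}
Every $m\times n$ row-Latin array with $m\ge2n-1$ has a transversal.
\end{theorem}

The standard example showing that this is sharp has columns and symbols in $\Z_n$. It has $m-n+1$ rows with symbol $c$ in each column $c$, and $n-1$ shifted rows with symbol $c+1$ in each column $c$. A transversal that uses a shifted row in column $c$ must also use one in column $c+1$, and hence in every column. There are too few shifted rows for this, so no transversal meets them. Thus there is no transversal when $m=2n-2$, and there are never more than $m-n+1$ disjoint transversals.

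Chappell~\cite[Conjectures 4.1 and 4.4]{Cha} made the following two conjectures. The first says that no array does worse than this example.

\begin{conjecture}\label{cj:disjoint}
Every $m\times n$ row-Latin array with $m\ge 2n-1$ has $m-n+1$ disjoint transversals.
\end{conjecture}

\begin{conjecture}\label{cj:rows}
Every $m\times n$ row-Latin array with $m\ge n^2$ has a decomposable set of $n$ rows.
\end{conjecture}

He showed that $n^2-1$ rows are not enough in Conjecture~\ref{cj:rows}. He also noted that Conjecture~\ref{cj:rows} would reduce Conjecture~\ref{cj:disjoint}, for each $n$, to finitely many values of $m$.

We have two main results. Theorem~\ref{t:main} proves Conjecture~\ref{cj:disjoint} whenever $m\ge12n^5$, although the range $2n-1\le m<12n^5$ remains open. Theorem~\ref{t:counter} shows that Conjecture~\ref{cj:rows} is false for every $n\ge3$, and that adding a constant to $n^2$ does not repair it. The matroid version of that conjecture~\cite[Conjecture 4.7]{Cha} is therefore false as well.

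Theorem~\ref{t:drisko} has been extended in several directions. Chappell~\cite{Cha} proved it for arrays whose rows are independent sets in a matroid. Aharoni and Berger~\cite{AB} showed that any $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. Kotlar and Ziv~\cite{KZ} found a common generalisation of these two results. Aharoni, Kotlar and Ziv~\cite{AKZ} showed that the extremal example is unique, and versions with weaker hypotheses appear in~\cite{ABKZ,BM}. All of these results concern a single transversal. Applying Theorem~\ref{t:drisko} repeatedly, and discarding the $n$ rows used each time, gives only $\lfloor(m-n+1)/n\rfloor$ disjoint transversals.

The closest result to Conjecture~\ref{cj:disjoint} that we know is a consequence of the following theorem of Aharoni \emph{et al.}~\cite{ABBSZ}; see also~\cite[Theorem 8.3]{ABr}.

\begin{theorem}\label{t:scramble}
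Suppose that the edges of at least $n^2-n/2$ matchings of size $n$ in a bipartite graph are distributed, with multiplicity, into sets of size at most $n$. Then there is a matching of size $n$ whose edges come from different sets.
\end{theorem}

If a row-Latin array has exactly $n$ symbols, then the cells left after removing some disjoint transversals form a regular bipartite multigraph on the columns and symbols. This multigraph is a union of perfect matchings, so Theorem~\ref{t:scramble} yields more than $m-n^2+n/2$ disjoint transversals. For tall arrays, Theorem~\ref{t:main} replaces this quadratic loss by the optimal loss $n-1$ and allows any number of symbols.

More is known when symbols are not repeated in columns either. H\"aggkvist and Johansson~\cite{HJ} showed that such an array on $m$ symbols can be partitioned into transversals, provided that $n\le(1-\varepsilon)m$ and $m$ is large in terms of $\varepsilon>0$. Bar\'at and Wanless~\cite{BW} showed that this can fail when $n=m-1$. The example above shows that repetition within columns can prevent such a partition however large $m$ is.

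We prove the result on disjoint transversals in \S\ref{s:disjoint}. In \S\ref{s:rows} we construct the counterexamples to Conjecture~\ref{cj:rows}, and then show that a decomposable set can be found if its size is not prescribed.

\section{Disjoint transversals}\label{s:disjoint}

Throughout this section $A$ is an $m\times n$ row-Latin array. Note that each symbol occurs at most $m$ times in $A$. The case $n=1$ is trivial, so we assume that $n\ge2$.

The difficulty comes from symbols that occur only a few times in some column. We first show that a balanced set of cells can be partitioned into transversals when this does not happen. We then show how to dispose of the troublesome cells while losing only $n-1$ cells from each column.

Besides Hall's theorem, we use two standard facts about bipartite multigraphs. K\H{o}nig's theorem says that if all degrees are at most $t$, then the edges can be partitioned into $t$ matchings. The Mendelsohn--Dulmage theorem~\cite{MD} says that if $X$ and $Y$ are sets of vertices on opposite sides, and each is covered by some matching, then a single matching covers $X\cup Y$.

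Suppose that the symbols have been partitioned into \emph{classes}, and let $P$ be a set of cells. A \emph{pile} of $P$ consists of all cells of $P$ that lie in a given column and contain a symbol from a given class. A pile is \emph{thin} if it has at least one cell and at most $2n-3$ cells.

\begin{lemma}\label{l:thick}
Let $P$ have exactly $t$ cells in each column. Suppose that each class occupies at most $t$ cells of $P$, and that no pile of $P$ is thin. Then $P$ can be partitioned into $t$ transversals.
\end{lemma}

\begin{proof}
Regard each cell of $P$ as an edge joining its column to its class. By K\H{o}nig's theorem these edges split into $t$ matchings, and each matching covers every column. Record each matching as a list of $n$ piles. The piles on a list have different columns and different classes, and a pile with $N$ cells appears on exactly $N$ lists.

We take the nonempty piles in turn. We give one cell of the current pile to each list on which that pile appears, in such a way that no list receives two cells from the same row. At the end, the cells given to each list will form a transversal.

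Suppose that the current pile has $N$ cells. They lie in different rows, since they share a column. Each of the $N$ relevant lists has so far received at most $n-1$ cells, so it must refuse at most $n-1$ cells of the pile. Each cell of the pile has only $n-1$ other cells in its row, so it is refused by at most $n-1$ lists. The permitted assignments therefore form a bipartite graph with $N$ vertices on each side and minimum degree at least $N-n+1\ge N/2$.

In this graph, a nonempty set of vertices on one side has at least $N/2$ neighbours, and a set of more than $N/2$ vertices has all $N$ possible neighbours. Hall's theorem now supplies the required assignment.
\end{proof}

The assignment of cells in this proof is an easy case of the list edge-colouring theorem of Borodin, Kostochka and Woodall~\cite{BKW}. The purpose of the classes is to keep the number of piles small, which we do as follows.

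\begin{lemma}\label{l:merge}
Let $b>0$. Any set of symbols of $A$ can be partitioned into fewer than $1+2mn/b$ classes, each of which either is a single symbol or occupies at most $b$ cells of $A$.
\end{lemma}

\begin{proof}
Among the partitions with classes of these two kinds, take one with the fewest classes. Two classes that each occupy at most $b/2$ cells could be merged. Hence all classes but at most one occupy more than $b/2$ of the $mn$ cells.
\end{proof}

Next we describe partial transversals that will be easy to complete. A \emph{key} is an injective map $h$ from a set $K$ of columns to the symbols. The symbols in $h(K)$ are \emph{key symbols}. A cell in column $c$ is \emph{plain} if either $c\in K$ and the cell contains $h(c)$, or $c\notin K$ and the cell does not contain a key symbol. A \emph{block} is a nonempty partial transversal $B$ such that, for each $c\in K$,
\[
\text{if $B$ contains the symbol $h(c)$, then $B$ has a cell in column $c$.}
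\]
Thus a block never uses the key symbol of a column that it leaves empty.

\begin{example}\label{eg:blocks}
Let $n=3$ and let $h(c)=c$ for $c\in\{1,2,3\}$. In the following array, the subscripts mark three blocks. The only plain cell is the one marked $\gamma$.
\[
\begin{array}{|c|c|c|}\hline
2&3_\alpha&1\\ \hline
2_\beta&3&1_\alpha\\ \hline
2_\alpha&1_\beta&3_\gamma\\ \hline
\end{array}
\]
\end{example}

The next lemma is where the number $n-1$ arises. Informally, we place a walker on each column and read the rows in order. The walker on column $c$ collects the cell in that column, and moves to column $d$ if the cell contains $h(d)$. Whenever a walker completes a loop, we cut the loop off. Simultaneous walkers are familiar from the proof, attributed to Friedgut~\cite{Win}, of the Graham--Kleitman theorem on increasing trails~\cite{GK}. The blocks in Example~\ref{eg:blocks} are the ones found by this procedure.

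\begin{lemma}\label{l:blocks}
For any key there is a set $W$ of cells, with at most $n-1$ in each column, such that the other cells of $A$ can be partitioned into blocks. Moreover, every plain cell of $A$ forms a block of this partition on its own.
\end{lemma}

\begin{proof}
A \emph{chain to column $c$} is a sequence $(x_1,\dots,x_k)$ of $k\ge0$ cells in different rows, with the following properties. Writing $c_i$ for the column of $x_i$ and putting $c_{k+1}=c$, the columns $c_1,\dots,c_{k+1}$ are distinct. Also, for $1\le i\le k$, we have $c_{i+1}\in K$ and $x_i$ contains $h(c_{i+1})$. In particular, a chain to a column outside $K$ is empty.

We process the rows one at a time. We maintain a partition of the processed cells into blocks and $n$ chains, one to each column. Initially all the chains are empty.

Consider the next row. For each column $c$, let $(x_1,\dots,x_k)$ be the current chain to $c$, and let $x_{k+1}$ be the cell of the new row in column $c$. There are three cases.
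\begin{enumerate}
\item The symbol in $x_{k+1}$ is not a key symbol. The cells $x_1,\dots,x_{k+1}$ contain this symbol and $h(c_2),\dots,h(c_{k+1})$, and they meet columns $c_2,\dots,c_{k+1}$. We make them a block.
\item The symbol in $x_{k+1}$ is $h(c_i)$, where $1\le i\le k+1$. The cells $x_i,\dots,x_{k+1}$ occupy columns $c_i,\dots,c_{k+1}$ and contain precisely the key symbols of those columns. We make them a block, and retain $(x_1,\dots,x_{i-1})$ as a chain to $c_i$.
\item The symbol in $x_{k+1}$ is $h(d)$, where $d\notin\{c_1,\dots,c_{k+1}\}$. We retain $(x_1,\dots,x_{k+1})$ as a chain to $d$.
\end{enumerate}
We do this for all columns simultaneously. In cases 2 and 3, the retained chain leads to the column whose key symbol is in $x_{k+1}$. The new row has no repeated symbol, so no two retained chains lead to the same column. Any column that receives no chain is given the empty chain. This restores the required partition.

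After the last row, let $W$ be the set of cells in the chains. Each chain has at most one cell in column $c$, and the chain to $c$ has none. Hence $W$ has at most $n-1$ cells in column $c$.

Finally, a plain cell in a column of $K$ falls under case 2 with $i=k+1$. A plain cell in any other column falls under case 1 with $k=0$. In both cases it becomes a block on its own.
\end{proof}

To complete blocks to transversals we need a key with a large supply of plain cells. Given a positive integer $M$, call a cell \emph{common} if its symbol occurs at least $M$ times in its column, and \emph{rare} otherwise.

\begin{lemma}\label{l:key}
If $m\ge2n^2M$, then there is a key $h$, with domain $K$, such that
\begin{itemize}
\item[\rm(a)] $h(c)$ occurs at least $M$ times in column $c$, for each $c\in K$;
\item[\rm(b)] each column outside $K$ has at least $2nM$ rare cells;
\item[\rm(c)] each symbol outside $h(K)$ occurs at most $m-M$ times in $A$.
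\end{itemize}
\end{lemma}

\begin{proof}
Form a bipartite graph by joining column $c$ to symbol $s$ whenever $s$ occurs at least $M$ times in column $c$. Let $X$ be the set of columns with fewer than $2nM$ rare cells. Let $Y$ be the set of symbols that occur more than $m-M$ times in $A$. Any matching that covers $X\cup Y$ defines a suitable key.

Clearly $|X|\le n$. Also $|Y|\le n$, because $(n+1)(m-M)\ge mn$. Each column in $X$ has more than $m-2nM$ common cells. Each symbol occupies fewer than $nM$ rare cells, so each symbol in $Y$ also has more than $m-2nM$ common cells.

Let $Z$ be a nonempty subset of $X$ or of $Y$. The number of common cells belonging to members of $Z$ exceeds
\[
|Z|(m-2nM)\ge|Z|m-2n^2M\ge(|Z|-1)m.
\]
Each of these cells also belongs to a neighbour of $Z$, and no column or symbol has more than $m$ cells. So $Z$ has at least $|Z|$ neighbours. By Hall's theorem each of $X$ and $Y$ is covered by a matching, and the Mendelsohn--Dulmage theorem completes the proof.
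\end{proof}

We can now prove Conjecture~\ref{cj:disjoint} for tall arrays.

\begin{theorem}\label{t:main}
Every $m\times n$ row-Latin array with $m\ge12n^5$ has $m-n+1$ disjoint transversals.
\end{theorem}

\begin{proof}
Put $M=6n^3$ and $q=(2n-3)n(3n+1)=6n^3-7n^2-3n$. Then $m\ge2n^2M$ and
\begin{equation}\label{e:slack}
q+2n-2<M.
\end{equation}
Take a key as in Lemma~\ref{l:key}, and fix a set $W$ and a partition into blocks as in Lemma~\ref{l:blocks}. From now on, a block means a member of this partition.

Put each key symbol in a class of its own, and apply Lemma~\ref{l:merge} with $b=m-M$ to the other symbols. Since $m\ge(2n+1)M$, we have $2mn/b\le2n+1$, so this creates at most $2n+1$ further classes. By (c), each of these further classes occupies at most $m-M$ cells. There are at most $3n+1$ classes in all, and hence at most $n(3n+1)$ piles.

We maintain a set $P$ of available cells. It starts as the complement of $W$, and we only ever remove whole blocks from it.

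\medskip\noindent\emph{Claim.} Suppose that at most $q+n-1$ cells of column $c$ lie outside $P$. Let $T$ be a partial transversal that misses column $c$. Then $P$ has a plain cell in column $c$ whose row does not meet $T$. If $c\notin K$, then this cell can be chosen so that its symbol is not in $T$.

\medskip
By \eqref{e:slack}, fewer than $M$ cells of column $c$ lie outside $P$ or share a row with a cell of $T$. If $c\in K$, the claim follows from (a). If $c\notin K$, we must also avoid the key symbols and the symbols in $T$. There are at most $2n-2$ such symbols, and each occupies fewer than $M$ rare cells of column $c$. So fewer than $(2n-1)M$ rare cells are excluded in total, and the claim follows from (b).

\medskip
First, discard plain cells from $P$ until exactly $n-1$ cells of each column lie outside $P$. The claim, with $T$ empty, shows that this is possible.

Next, repeat the following step for as long as $P$ has a thin pile. Choose a cell in a thin pile, and let $B\subseteq P$ be the block containing it. For each column missed by $B$ in turn, use the claim to add a plain cell of $P$ to the partial transversal built so far. For a column outside $K$, the claim ensures that no symbol is repeated. For a column $c\in K$, the added symbol $h(c)$ is not in $B$, since $B$ is a block that misses column $c$. Nor is it in a plain cell of any other column. We therefore obtain a transversal, which we set aside and remove from $P$. It is a union of blocks, because each plain cell is a block.

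Each step removes a cell from the chosen thin pile, and piles never grow. Hence each pile is chosen at most $2n-3$ times, and there are at most $q$ steps. Each step removes one cell from each column, so the hypothesis of the claim holds throughout.

Suppose that the process stops after $r$ steps. Then $P$ has no thin pile, and it has exactly $t=m-n+1-r$ cells in each column. By \eqref{e:slack} we have $t\ge m-M$, so each class of non-key symbols occupies at most $t$ cells of $P$. Now consider a key symbol $h(c)$. Any block that contains $h(c)$ contains it only once, and has a cell in column $c$. Since $P$ is a disjoint union of blocks, $h(c)$ also occupies at most $t$ cells of $P$.

By Lemma~\ref{l:thick}, $P$ can be partitioned into $t$ transversals. Together with the $r$ transversals set aside, these give $m-n+1$ disjoint transversals.
\end{proof}

Lemma~\ref{l:blocks} holds for every $m$. The bound $12n^5$ is the price of completing up to $q$ blocks from a single supply of plain cells. Reaching $m=2n-1$ will need another idea, because each symbol may then occur at most twice in each column.

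Chappell also stated Conjecture~\ref{cj:disjoint} for arrays whose rows are independent in a matroid~\cite[Conjecture 4.6]{Cha}. Our proof does not cover that version, since Lemma~\ref{l:blocks} relies on each cell clashing with at most one key symbol.

\section{Decomposable sets of rows}\label{s:rows}

We now turn to Conjecture~\ref{cj:rows}. It is trivial for $n=1$, and it also holds for $n=2$. To see this, take four rows and draw an arc from row $(a,b)$ to row $(c,d)$ when $b=c$. Two rows form a decomposable set unless an arc joins them. If each of the six pairs were joined, then some row would have two out-neighbours. Those two rows would have the same first symbol, so no arc could join them.

For $n\ge3$ we add rows to the $(n^2-1)\times n$ array of Chappell~\cite[Example 4.2]{Cha}, using a non-cyclic variant of it when $n=3$. Let $G$ be an abelian group of order $n+1$. The symbols are the elements of $G$, and the columns are indexed by $G^*=G\setminus\{0\}$. Let $\rho$ be a permutation of $G^*$, and put $\delta(c)=\rho(c)-c$.

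For $b\in G$, the \emph{regular row with label $b$} has symbol $b+c$ in column $c$. The \emph{twisted row with label $b$} has symbol $b+\rho(c)$ in column $c$. Each of these rows contains every symbol except $b$. For a cell $x$ in column $c$, let $\Delta(x)=0$ if its row is regular, and let $\Delta(x)=\delta(c)$ if its row is twisted. For a set $T$ of cells, write $\Delta(T)=\sum_{x\in T}\Delta(x)$.

The following lemma is a form of the Delta Lemma (see~\cite{Wan}). When all rows are regular, it is the calculation in~\cite[Proposition 4.3]{Cha}.

\begin{lemma}\label{l:delta}
Suppose that $n$ rows, each regular or twisted, have labels $b_1,\dots,b_n$ and are partitioned into transversals $T_1,\dots,T_n$. Put $z=-(b_1+\dots+b_n)$. Then the symbol missing from $T_i$ is $z-\Delta(T_i)$. Moreover, these $n$ missing symbols are $b_1,\dots,b_n$ in some order.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the elements of $G$, and let $w$ be the symbol missing from $T_i$. The symbol in a cell $x$ is the sum of its row label, its column and $\Delta(x)$. As $T_i$ meets each of the $n$ rows and each column once, summing its symbols gives
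\[
\sigma-w=-z+\sigma+\Delta(T_i).
\]
This proves the first statement. A symbol that occurs $k$ times in the $n$ rows is missing from exactly $n-k$ of the rows and from exactly $n-k$ of the transversals. This proves the second.
\end{proof}

We will choose $\rho$ so that Lemma~\ref{l:delta} forces some transversal to miss a symbol that it contains.

\begin{lemma}\label{l:rho}
For each $n\ge3$ we can choose $G$ and $\rho$ so that for every $c\in G^*$ there exists $d\in G^*$ with
\begin{equation}\label{e:rho}
\delta(c)=\rho(d)+\delta(d).
\end{equation}
For $n\ge6$ we can take $G=\Z_{n+1}$, with $\rho$ the $3$-cycle $1\mapsto4\mapsto2\mapsto1$.
\end{lemma}

\begin{proof}
For $n=3$, take $G=\Z_2\times\Z_2$ and let $\rho$ be a $3$-cycle. Then $\delta(c)\ne0$ for all $c$, and $\rho(d)+\delta(d)=d$ takes every nonzero value.

For $n=4$, take $G=\Z_5$ and $\rho(c)=2c$. Then $\delta(c)=c\neq0$, and $\rho(d)+\delta(d)=3d$ takes every nonzero value.

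For $n=5$, take $G=\Z_6$ and use the following table.
\[
\begin{array}{c|ccccc}
c&1&2&3&4&5\\ \hline
\rho(c)&4&1&3&5&2\\
\delta(c)&3&5&0&1&3\\
\rho(c)+\delta(c)&1&0&3&0&5
\end{array}
\]

For $n\ge6$, the stated $3$-cycle gives $\delta(1)=3$, $\delta(2)=-1$ and $\delta(4)=-2$, with $\delta(c)=0$ otherwise. The value $0$ equals $\rho(2)+\delta(2)$. Each $d\in\{3,-1,-2\}$ is nonzero and fixed by $\rho$, so it equals $\rho(d)+\delta(d)$.
\end{proof}

\begin{theorem}\label{t:counter}
Let $n\ge3$ and $s=\max\{1,\lfloor(n+1)/13\rfloor\}$. There is an $(n^2-1+s)\times n$ row-Latin array on $n+1$ symbols that has no decomposable set of $n$ rows. Consequently, Conjecture~\ref{cj:rows} holds if and only if $n\le2$.
\end{theorem}

\begin{proof}
Choose $G$ and $\rho$ as in Lemma~\ref{l:rho}, using the stated $3$-cycle if $n\ge6$. Take $n-1$ copies of each of the $n+1$ regular rows. Add $s$ twisted rows, with labels $0,13,\dots,13(s-1)$. Suppose that some $n$ of these rows form a decomposable set, and that $j$ of them are twisted. We use the notation of Lemma~\ref{l:delta}.

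If $j=0$, then every $T_i$ misses $z$, so all $n$ rows have label $z$. But only $n-1$ regular rows have that label.

Suppose that $j=1$, and let $b$ be the label of the twisted row. The transversal that meets this row in column $c$ misses $z-\delta(c)$. Some transversal misses $b$, so $z=b+\delta(c)$ for some $c\in G^*$. Choose $d$ to satisfy \eqref{e:rho}. The transversal that meets the twisted row in column $d$ then misses
\[
z-\delta(d)=b+\delta(c)-\delta(d)=b+\rho(d).
\]
This is the symbol that it takes from the twisted row, a contradiction.

Finally, suppose that $j\ge2$. Then $s\geq2$, so $G=\Z_{n+1}$ and $13s\le n+1$. For $x\in G$, let $\|x\|$ be the least absolute value of an integer representing $x$. The values $\|\Delta(x)\|$ along a twisted row add up to $3+1+2=6$. Lemma~\ref{l:delta} and the triangle inequality give
\begin{equation}\label{e:norm}
\sum_{i=1}^n\|z-b_i\|=\sum_{i=1}^n\|\Delta(T_i)\|\le6j.
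\end{equation}
Let $\beta_1,\dots,\beta_j$ be the labels of the chosen twisted rows, and put $\beta_{j+1}=\beta_1$. For $1\le i\le j$ we have
\[
\|z-\beta_i\|+\|z-\beta_{i+1}\|\ge\|\beta_i-\beta_{i+1}\|\ge13.
\]
Summing over $i$ gives $\sum_{i=1}^j\|z-\beta_i\|\ge13j/2$, contradicting \eqref{e:norm}.
\end{proof}

For example, when $n=3$ we may write the elements of $\Z_2\times\Z_2$ as $0,1,2,3$ and obtain the nine rows
\[
123,\quad123,\quad032,\quad032,\quad301,\quad301,\quad210,\quad210,\quad231.
\]
No three of them form a decomposable set.

Lemma~\ref{l:delta} depends on every transversal meeting every chosen row, which is special to sets of exactly $n$ rows. If larger sets are allowed, then almost all rows of a tall array can be used.

\begin{theorem}\label{t:most}
Every $m\times n$ row-Latin array has a decomposable set of at least $m-16n^3$ rows.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and $m>16n^3$. Apply Lemma~\ref{l:merge} to all the symbols, with $b=m-8n^3>m/2$. This gives at most $4n$ classes, and hence at most $4n^2$ piles.

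While the remaining cells have a thin pile, choose one and delete a row that meets it. Each pile is chosen at most $2n-3$ times, so fewer than $8n^3$ rows are deleted. The number $t$ of remaining rows therefore exceeds $b$. A single symbol occurs at most $t$ times in these rows, and any other class occupies at most $b$ cells. The result follows from Lemma~\ref{l:thick}.
\end{proof}

Theorem~\ref{t:counter} shows that at least $n^2+\lfloor(n+1)/13\rfloor$ rows are needed to force a decomposable set of exactly $n$ rows. We do not know whether $O(n^2)$ rows suffice, or even whether any polynomial in $n$ does.

\end{document}
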